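\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}

\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Selmer classes for the Asai representation]{On the construction of Selmer classes for the Asai representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger proved that a suitable congruence to the induction of the Galois representation of a Bianchi modular form yields a non-zero Selmer class for the critical one of its two Asai representations. We give a short proof in which the sign is determined by linear algebra on the reduction of Ribet's lattice. This reduction is a quadratic space, complex conjugation acts on its endomorphisms by minus the adjoint, and the class is given directly by a cocycle over $\bfQ$.
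\end{abstract}

\maketitle

\section{Introduction}
The method of Ribet \cite{Ribet} turns an irreducible Galois representation with reducible reduction into a non-split extension, and so into a cohomology class. If the reduction only becomes reducible over a quadratic field $K$, then the class is at first only defined over $K$. In the case of interest here its module of coefficients has two extensions to $G_{\bfQ}$, and one has to decide to which of them the class descends.

Let $K$ be imaginary quadratic and $\pi$ a cuspidal automorphic representation of $\GL_2(\bfA_K)$ of weight $k\geq 2$ and trivial central character, with $q$-adic Galois representation $\rho_\pi$. Suppose that $\ind_K^{\bfQ}(\rho_\pi)$ is congruent to a representation $\tilde R$ that is irreducible over $K$ and self-dual up to a suitable odd character. The main result of Berger's paper, \cite{Berger15} Theorem 5.1, is that the Selmer group of $\As^{(-1)^k}(\rho_\pi)(1-k)$ is then non-zero. This is the group that the Bloch-Kato conjecture relates to the near-central critical value of the Asai $L$-function. We reprove this result as Theorem \ref{main}. The standing conventions of \cite{Berger15} on the coefficients and on the ramification of $\pi$ are made explicit in section \ref{setting}.

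The difficulty is the sign $(-1)^k$. Berger constructs a class over $K$ and compares, by a calculation with cocycles, the action of complex conjugation with an involution coming from the polarization. He places the class in an extension group for the quotient of the group algebra by the kernel of a pseudocharacter. There \cite{BCbook} Proposition 1.8.10, which rests on the theory of generalized matrix algebras with involution, identifies the eigenvalue with the sign of \cite{BCsign}. That sign is computed on a second lattice, and the class is descended by Shapiro's lemma. The generalization in \cite{Berger18} follows the same route, with the sign as an input.

We work instead on one four-dimensional vector space, the reduction $M$ of Ribet's lattice. It has exactly one proper non-zero subrepresentation $U$, so the radical of a non-zero equivariant form on $M$ is $0$ or $U$. Let $B$ be the form expressing the self-duality of $\tilde R$ and $c$ a complex conjugation. Applying this remark to $B(x,y)$ and to $B(x,cy)$ shows that $M$ is a quadratic space with $U^\perp=U$ (Lemma \ref{forms}). We can then let $c$ act on $\End(M)$ by minus the adjoint. If $j$ is $-\frac12$ on $U$ and $\frac12$ on $M/U$, the class we want is
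$$\gamma\mapsto\gamma\cdot j-j\qquad(\gamma\in G_{\bfQ}),$$
see Lemma \ref{cocycle}. No pseudocharacters, involutions on extension groups or descent of global classes are needed. The construction uses only Schur's lemma and the Brauer-Nesbitt theorem. As in \cite{Berger15}, the local condition at $q$ is checked by Fontaine-Laffaille theory.

The use of Ribet's lattice, and the insight that the polarization governs the action of $c$, are Berger's. For the relation between the symmetries of $B(x,y)$ and $B(x,cy)$ he credits Calegari. The action by minus the adjoint is the adjoint action of the group $\mathcal G_n$ of Clozel, Harris and Taylor (\cite{CHT} Section 2.1); see also \cite{BW} for the link between signs and the image of $c$. Self-dual lattices with non-split reduction were constructed for symplectic representations by Urban (\cite{Urban} Proposition 1.1) and, using buildings, by Sudarshan \cite{Sud}. Our contribution is the observation that non-splitness supplies both the self-duality of the lattice and the sign, after which the cocycle can be written down. Ribet's lemma and the two local lemmas of section \ref{local} are standard, and we include their proofs.

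\section{Tensor induction}\label{asai}
Let $q>2$ be a prime and $E_{\fq}$ a finite extension of $\bfQ_q$, with ring of integers $\Oo$, uniformizer $\varpi$ and residue field $\bfF$. A bar denotes reduction modulo $\varpi$, and all representations are continuous. We write $\epsilon$ for the $q$-adic cyclotomic character and $\chi_{K/\bfQ}$ for the quadratic character of $K$. Fix a complex conjugation $c$, so that $G_{\bfQ}=G_K\rtimes\{1,c\}$. For $\theta\in\{1,c\}$, $g\in G_K$ and a representation $\sigma$ of $G_K$ put $g^\theta=\theta g\theta$ and $\sigma^\theta(g)=\sigma(g^\theta)$.

The representation $\rho_\pi:G_K\to\GL_2(E_{\fq})$ is normalised so that $\det\rho_\pi=\epsilon^{k-1}$. Its Asai representations $\As^\pm(\rho_\pi)$ are the extensions of $\rho_\pi\otimes\rho_\pi^c$ to $G_{\bfQ}$ in which $c$ sends $u\otimes u'$ to $\pm u'\otimes u$. Choose a stable lattice $T_\pi$ in $\rho_\pi$ and put
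$$V=\As^{(-1)^k}(\rho_\pi)(1-k),\qquad T=T_\pi\otimes T_\pi\subset V,\qquad W=V/T.$$
Since $(-1)^k\epsilon(c)^{1-k}=-1$, the action on $T$ is
\begin{equation}\label{action}
g(u\otimes u')=\epsilon(g)^{1-k}\,gu\otimes g^cu'\quad(g\in G_K),\qquad c(u\otimes u')=-u'\otimes u.
\end{equation}

Let $T'=\Hom(T_\pi^c,\Oo(k-1))$. A representation $\sigma$ of rank two satisfies $\sigma^\vee\otimes\det\sigma\cong\sigma$, so $T'\cong T_\pi^c$. We have an isomorphism of $G_K$-modules
\begin{equation}\label{hom}
T\cong\Hom(T',T_\pi),\qquad u\otimes u'\mapsto\bigl(\ell\mapsto\ell(u')u\bigr).
\end{equation}

\section{Local conditions over $K$ and $\bfQ$}\label{local}
Let $F$ be a finite extension of $\bfQ_p$, with inertia group $I_F$, and $X$ a representation of $G_F$ over $E_{\fq}$. As in \cite{BK}, $H^1_f(F,X)$ is the kernel of the map from $H^1(F,X)$ to $H^1(I_F,X)$ if $p\neq q$, and to $H^1(F,X\otimes B_{\rm cris})$ if $p=q$. For a stable lattice $\Lambda\subset X$ we write $H^1_f(F,\Lambda)$ for its preimage and $H^1_f(F,X/\Lambda)$ for its image. For a finite set $\Sigma^+$ of places of $\bfQ$ the Selmer group is
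$$H^1_{\Sigma^+}(\bfQ,W)=\{x\in H^1(\bfQ,W): x_p\in H^1_f(\bfQ_p,W)\text{ for all primes }p\notin\Sigma^+\}.$$
There is no condition at infinity because $q$ is odd. We identify $\ov T$ with $W[\varpi]$ by dividing by $\varpi$.

\begin{lemma}\label{cores}
Let $v$ be a place of $K$ above the prime $p$ and $x\in H^1(\bfQ_p,\ov T)$. If the restriction of $x$ to $K_v$ lifts to some $y\in H^1_f(K_v,T)$, then $x$ maps into $H^1_f(\bfQ_p,W)$.
\end{lemma}

\begin{proof}
The degree $d=[K_v:\bfQ_p]\leq 2$ is a unit in $\Oo$ and corestriction preserves $H^1_f$. So $d^{-1}{\rm cor}(y)\in H^1_f(\bfQ_p,T)$ lifts $x$. Dividing it by $\varpi$ gives an element of $H^1_f(\bfQ_p,V)$ with the same image as $x$ in $H^1(\bfQ_p,W)$.
\end{proof}

We recall what we need from \cite{FL}, in the form given in \cite{DFG} Section 1.1.2. Let $K_v/\bfQ_q$ be unramified and $S=\Oo_{K_v}\otimes_{\bfZ_q}\Oo$. Consider finitely generated $S$-modules $D$ equipped with
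\begin{itemize}
\item submodules $D=\Fil^0\supset\dots\supset\Fil^q=0$ that are $\Oo_{K_v}$-direct summands,
\item $\Oo$-linear, Frobenius-semilinear maps $\varphi^i:\Fil^i\to D$ whose images span $D$, such that $\varphi^i=q\varphi^{i+1}$ on $\Fil^{i+1}$.
\end{itemize}
Those without a non-zero quotient equal to its own $\Fil^{q-1}$ form an abelian category. It is closed under extensions and its morphisms are strict for the filtrations. There is an exact, fully faithful, $\Oo$-linear functor $\mathbb V$ from this category to $\Oo[G_{K_v}]$-modules. Under $\mathbb V$ the torsion-free objects correspond to the stable lattices in the crystalline representations that \cite{DFG} calls short.

To match the normalisation $\det\rho_\pi=\epsilon^{k-1}$ we use the term \emph{short crystalline} for the duals of these representations. They include all crystalline representations with Hodge-Tate weights in $[0,q-2]$, where $\epsilon$ has weight $1$. Call a representation of $G_{K_v}$ \emph{good} if $v\nmid q$ and it is unramified, or if $v\mid q$ and it is short crystalline.

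\begin{lemma}[cf.\ \cite{CHT} Section 2.4.1]\label{lift}
Let $T_1,T_2,L$ be stable lattices in good representations of $G_{K_v}$. Then the class of any extension $0\to\ov T_1\to\ov L\to\ov T_2\to0$ lifts to $H^1_f(K_v,\Hom(T_2,T_1))$.
\end{lemma}

\begin{proof}
If $v\nmid q$ the class is given by an unramified cocycle, and we lift it by lifting its value at Frobenius.

Let $v\mid q$. After dualizing the extension we may assume that $T_i=\mathbb V(D_i)$ and $L=\mathbb V(D)$. The extension then comes from an exact sequence $0\to\ov D_1\to\ov D\to\ov D_2\to0$. As $S/\varpi$ is a product of fields, we can write $\ov D=\ov D_1\oplus\ov D_2$ as filtered modules. As $S$ is a product of discrete valuation rings, there are projective submodules $D_2^i$ with $\Fil^nD_2=\bigoplus_{i\geq n}D_2^i$ for all $n$. On $\ov{D_2^i}$ the map $\varphi^i$ of $\ov D$ has the form $(\ov h_i,\varphi^i_{D_2})$, and by projectivity $\ov h_i$ lifts to a semilinear map $h_i:D_2^i\to D_1$. On the filtered module $D_1\oplus D_2$ define
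$$\varphi^n=\varphi^n_{D_1}\ \text{ on }\Fil^nD_1,\qquad\varphi^n=q^{i-n}(h_i,\varphi^i_{D_2})\ \text{ on }D_2^i\quad(i\geq n).$$
This is an extension of $D_2$ by $D_1$ reducing to $\ov D$. Its image under $\mathbb V$ is a crystalline extension of $T_2$ by $T_1$ reducing to $\ov L$, and the class of a crystalline extension lies in $H^1_f$.
\end{proof}

\section{Setting of the Bloch-Kato conjecture}\label{setting}
We keep two conventions of \cite{Berger15}.

First, $E_{\fq}$ is sufficiently large. Irreducibility of $\ov\rho_\pi$ therefore means absolute irreducibility, and an irreducible $\ov\rho_\pi$ that does not descend to $G_{\bfQ}$ is not isomorphic to $\ov\rho_\pi^c$. Indeed, an intertwiner would have scalar square, and after rescaling it to an involution we could take it as the image of $c$.

Second, by Remark 4.3(2) of \cite{Berger15} the Selmer group in Berger's theorem is the one in his statement of the Bloch-Kato conjecture (Conjecture 4.2 there). In that statement $\Sigma^+$ contains the primes at which $\pi$ or $K$ ramifies, both are unramified at $q$, and $q>2k$. Of this we retain only the following consequence:
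\begin{equation}\label{good}
\rho_\pi\text{ is good at every finite place of $K$ not lying above }\Sigma^+.
\end{equation}

\begin{rem}
That $\rho_\pi$ is unramified above each prime $p\neq q$ above which $\pi$ is unramified is part of \cite{HLTT} Theorem A. Crystallinity at $q$ is presupposed in \cite{Berger15}, where the lattices in the conjecture are chosen by means of $\mathbb V$. It is now known: \cite{AHTW} Theorem 1.2.1 and Corollary 1.2.2 show that $\rho_\pi$ is de Rham at $v\mid q$ with weights $0$ and $k-1$, and that its Weil-Deligne representation is unramified with trivial monodromy if $\pi_v$ is unramified. These results serve only to confirm that Berger's setting satisfies \eqref{good}.
\end{rem}

\section{Construction of the Selmer class}\label{construction}

\begin{thm}[\cite{Berger15} Theorem 5.1]\label{main}
Let $q>2$, and let $\ov\rho_\pi$ be irreducible and not descend to $G_{\bfQ}$. Let $\tilde R:G_{\bfQ}\to\GL_4(E_{\fq})$ be a representation such that
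\begin{itemize}
\item $\tilde R\equiv\ind_K^{\bfQ}(\rho_\pi)\pmod\varpi$,
\item $\tilde R^\vee\cong\tilde R\otimes\Psi$ for a character $\Psi$ of $G_{\bfQ}$ with $\Psi^{-1}\equiv\chi_{K/\bfQ}^k\epsilon^{k-1}\pmod\varpi$,
\item $\tilde R|_{G_K}$ is absolutely irreducible, short crystalline at the places above $q$, and unramified at the other places outside a finite set $\Sigma$.
\end{itemize}
Write $\Sigma^+$ for the set of places of $\bfQ$ below $\Sigma$. Then, with the conventions of section \ref{setting}, the group
$$H^1_{\Sigma^+}\bigl(\bfQ,\As^{(-1)^k}(\rho_\pi)(1-k)\otimes E_{\fq}/\Oo\bigr)=H^1_{\Sigma^+}(\bfQ,W)$$
contains an element of order $q$.
\end{thm}

\begin{proof}
Write $\rho=\ov\rho_\pi$, $U=\ov T_\pi$ and $\mu=\Psi^{-1}$. The congruence for $\Psi$ gives
\begin{equation}\label{mu}
\mu(c)=-1,\qquad\ov\mu|_{G_K}=\det\rho=\det\rho^c.
\end{equation}

We begin with Ribet's lattice (\cite{Ribet} Proposition 2.1, \cite{Urban} Theorem 1.1). A $G_{\bfQ}$-stable lattice $L_0$ in $\tilde R$ reduces to the irreducible representation $\ind_K^{\bfQ}\rho$, so there is a $G_K$-equivariant surjection $\lambda:L_0\to\rho^c$. Consider the $G_K$-stable submodules of $L_0$ that meet the compact set $\{x:\lambda(x)\neq0\}$. They are closed, so the intersection of a chain of them is again one, and there is a minimal one $L$. It is a lattice because $\tilde R|_{G_K}$ is irreducible. Put $M=\ov L$. By the Brauer-Nesbitt theorem $\lambda$ gives an exact sequence of $G_K$-modules
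\begin{equation}\label{ext}
0\to U\to M\to\rho^c\to0.
\end{equation}
It does not split, since the preimage in $L$ of a stable complement to $U$ would contradict minimality. Hence the only $G_K$-stable subspaces of $M$ are $0$, $U$ and $M$.

\begin{lemma}\label{forms}
There is a non-degenerate symmetric bilinear form $b$ on $M$ such that $U^\perp=U$ and $b(gx,g^cy)=\ov\mu(g)b(x,y)$ for $g\in G_K$.
\end{lemma}

\begin{proof}
The self-duality of $\tilde R$ gives a bilinear form $B\neq0$ with $B(\gamma x,\gamma y)=\mu(\gamma)B(x,y)$ for all $\gamma\in G_{\bfQ}$. Passing to its symmetric or antisymmetric part, we may assume that $B(y,x)=sB(x,y)$ with $s=\pm1$. For $\theta\in\{1,c\}$ scale the form $B(x,\theta y)$ so that its values on $L\times L$ generate $\Oo$, and let $b_\theta\neq0$ be its reduction to $M$. Then
$$b_\theta(gx,g^\theta y)=\ov\mu(g)b_\theta(x,y)\quad(g\in G_K),\qquad b_\theta(y,x)=s\,\ov\mu(\theta)\,b_\theta(x,y).$$
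Orthogonal complements of stable subspaces are therefore stable. In particular the radical of $b_\theta$ is $U$ or $0$. By \eqref{mu}, a subquotient of $M$ that $b_\theta$ pairs perfectly with $M/U\cong\rho^c$ is isomorphic to $((\rho^c)^\theta)^\vee\otimes\ov\mu\cong(\rho^c)^\theta$. We now use that $\rho\not\cong\rho^c$.
\begin{itemize}
\item If the radical is $U$, then $b_\theta$ pairs $M/U$ perfectly with itself. So $\rho^c\cong(\rho^c)^\theta$ and $\theta=1$.
\item If the radical is $0$, then $U^\perp$ is a stable plane, so $U^\perp=U$ and $b_\theta$ pairs $U$ perfectly with $M/U$. So $\rho\cong(\rho^c)^\theta$ and $\theta=c$.
\end{itemize}
Thus $b_1$ is in the first case and $b_c$ in the second. Now $b_1$ is a form on $\rho^c$ with multiplier $\det\rho^c$, so by Schur's lemma it is a multiple of the alternating form $x\wedge y$. Hence $s=-1$. Since $\mu(c)=-1$, the form $b=b_c$ is symmetric.
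\end{proof}

The map $x\mapsto b(x,\cdot)|_U$ identifies $M/U$ with $\ov{T'}$. By \eqref{hom} this identifies the $G_K$-module $\ov T=U\otimes U$ with the subspace $N=\Hom(M/U,U)$ of $\End(M)$. The tensor $u\otimes u'$ corresponds to
$$f_{u,u'}:x\mapsto b(x,u')u.$$

\begin{lemma}\label{cocycle}
The class of \eqref{ext} in $H^1(K,\ov T)$ is the restriction of a class $z\in H^1(\bfQ,\ov T)$.
\end{lemma}

\begin{proof}
Write $f^*$ for the adjoint of $f\in\End(M)$ with respect to $b$. For $g\in G_K$ we have $g^*=\ov\mu(g)(g^c)^{-1}$, and so $(gfg^{-1})^*=g^cf^*(g^c)^{-1}$. As $f^{**}=f$, the rules
$$g\cdot f=gfg^{-1}\quad(g\in G_K),\qquad c\cdot f=-f^*$$
define an action of $G_{\bfQ}$ on $\End(M)$. By the symmetry of $b$,
$$b(f_{u,u'}x,y)=b(x,u')b(u,y)=b(x,f_{u',u}y),$$
so $c\cdot f_{u,u'}=-f_{u',u}$. Comparing with \eqref{action} we see that $N=\ov T$ as $G_{\bfQ}$-modules.

The endomorphisms of $M$ that are $-\frac12$ on $U$ and induce $\frac12$ on $M/U$ form a coset $j+N$, which $G_K$ preserves. Since $b$ makes $U$ and $M/U$ dual to each other, $j^*$ is $\frac12$ on $U$ and induces $-\frac12$ on $M/U$. So $c$ preserves the coset too, and
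$$z(\gamma)=\gamma\cdot j-j\qquad(\gamma\in G_{\bfQ})$$
is a cocycle with values in $N=\ov T$. Decompose $M$ into the two eigenspaces of $j$. If $g\in G_K$ acts by $\left(\begin{smallmatrix}\rho(g)&\beta(g)\\0&\rho^c(g)\end{smallmatrix}\right)$, then $z(g)=\beta(g)\rho^c(g)^{-1}$. This is the cocycle of \eqref{ext}.
\end{proof}

The class $z$ is non-zero because \eqref{ext} does not split. We have $H^0(K,\ov T)\cong\Hom_{G_K}(\rho^c,\rho)=0$, so $H^0(\bfQ,W)=0$ and $H^1(\bfQ,\ov T)$ injects into $H^1(\bfQ,W)$. The image of $z$ therefore has order $q$.

Finally let $p\notin\Sigma^+$ be a prime and $v$ a place of $K$ above it. The lattice $L$ is good at $v$ by hypothesis. The lattices $T_\pi$ and $T'\cong T_\pi^c$ are good at $v$ by \eqref{good}, applied to $v$ and its conjugate. By Lemma \ref{lift} and \eqref{hom} the restriction of $z$ to $K_v$ lifts to $H^1_f(K_v,T)$. By Lemma \ref{cores} the image of $z$ satisfies the local condition at $p$, so it lies in $H^1_{\Sigma^+}(\bfQ,W)$.
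\end{proof}

\begin{rem}
\begin{enumerate}
\item Convention \eqref{good} is used only in the last paragraph. Without it we still obtain a non-zero class over $\bfQ$ whose restriction to $K$ is the reduction of a lattice in $\tilde R$, and so has the ramification and Fontaine-Laffaille properties of $\tilde R$. The convention serves to turn these into the conditions $H^1_f(\bfQ_p,W)$, which depend on $\rho_\pi$ and not only on its reduction. The proof in \cite{Berger15} needs it at the same point, in passing from finite to divisible coefficients.

\item The construction also yields the sign in \cite{Berger18} Theorem 7.1. There $K/K^+$ is a CM extension, $\Psi$ is a character of $G_{K^+}$, and $R$ is an absolutely irreducible representation of $G_K$ with two non-isomorphic residual constituents $\rho$ and $\rho^{c\vee}\otimes\ov\Psi^{-1}$, of any dimension. One is given a form on $R$ with $\langle gx,g^cy\rangle=\Psi(g)^{-1}\langle x,y\rangle$ and $\langle y,x\rangle=\eta\langle x,y\rangle$. Its reduction $b\neq0$ on Ribet's lattice cannot have radical $U$, since the constituents would then be isomorphic. So $b$ is non-degenerate and $U^\perp=U$. The proof of Lemma \ref{cocycle} now gives $c\cdot f_{u,u'}=-\eta f_{u',u}$, and hence a non-zero class in $H^1(K^+,\As^{-\eta\Psi(c)}(\rho)\otimes\ov\Psi)$.
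\end{enumerate}
\end{rem}

\end{document}
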